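\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\map}{\bar\theta_n}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\title{How bad can the Laplace approximation be?\\ Optimal constants and exact worst-case errors\\ for probabilities, means and covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasprzak, Giordano and Broderick gave explicit bounds on the error of the Laplace approximation in total variation, in the 1-Wasserstein distance and for covariances. We prove all three bounds with the best possible leading constants, assuming only that the Hessian of the log-posterior is Lipschitz at the mode. For covariances the rate improves too, from $\sqrt{d^3/n}$ to $\sqrt{d/n}$, where $d$ is the dimension and $n$ the sample size. We then identify the worst case exactly as $d\to\infty$. Let $M$ be the Lipschitz constant in whitened coordinates. When $M^2d=o(n)$, the three largest errors are asymptotic to $2\Phi(Md/4\sqrt n)-1$, $Md/2\sqrt n$ and $M\sqrt{d/n}$. When $M^2d/n\to\kappa<1/2$, we give exact formulas for the largest mean and Wasserstein errors, and we show that the largest covariance error tends to $s/(1-s)$, where $s^2-s^3/2=\kappa$. At $\kappa=1/2$ it becomes unbounded.
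\end{abstract}

\section{Introduction}

\subsection{Motivation}
The Laplace approximation replaces a posterior by the Gaussian with the same mode and the same curvature at the mode. A user who reports its credible sets, mean or covariance needs to know how far these can be from the true ones. \citet{kgb}, henceforth KGB, answered this with explicit finite-sample bounds. Apart from tail terms, their bounds depend only on the Hessian at the mode and on a local bound for the third derivative.

Their paper leaves three questions open. First, the total variation and Wasserstein bounds have the right order, $d/\sqrt n$, but the authors point out that the constants are too large and ask for better ones. Second, the covariance bound is of order $\sqrt{d^3/n}$, so it needs $d^3\ll n$. Third, their bound for general test functions is available only for $d=1$. Behind the first two questions lies an extremal problem: among all posteriors with given local constants, how large can the error be?

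\subsection{Our contribution}
Two numbers govern the answer. One is a normalized third derivative $\eps$, of order $n^{-1/2}$. The other is an effective dimension $p\le d$. Both are defined in Section~\ref{sec:setup}. We obtain the following.
\begin{itemize}
\item \emph{Finite-sample bounds} (Theorems~\ref{thm:tv}--\ref{thm:cov}). The leading terms for total variation, the 1-Wasserstein distance and the covariance are
\[
\frac{\eps(p+1)}{2\sqrt{2\pi}},\qquad \frac{\eps p}{2},\qquad \eps\sqrt p .
\]
The last is smaller than the bound of KGB by a factor of order $p$. The Laplace covariance is therefore accurate whenever $p=o(n)$, even where the total variation error tends to one.
\item \emph{Optimality for $p=o(n)$} (Theorem~\ref{thm:sharp}). None of the three constants can be lowered. For every sequence of Hessians with $p\to\infty$, we find the worst-case errors up to a factor $1+o(1)$.
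\item \emph{The proportional regime} (Theorem~\ref{thm:prop}). For log-concave posteriors with $\eps^2d\to\kappa<1/2$, we compute the limits of the worst-case mean, Wasserstein and covariance errors. The threshold $1/2$ is exact.
\item \emph{Further bounds} (Theorems~\ref{thm:test} and~\ref{thm:four}). We treat general test functions in any dimension. With a fourth derivative we obtain the optimal covariance rate $p/n$.
\end{itemize}

\subsection{Related work}
\begin{table}[t]
\centering
\caption{Leading terms of explicit bounds, for a small radius and without tail terms.}\label{tab}
\begin{tabular}{lccc}
\toprule
 & KGB & \citet{ks} & This paper\\
\midrule
Total variation & $0.433\,\eps p$ & $0.250\,\eps(p+1)$ & $0.199\,\eps(p+1)$\\
1-Wasserstein, mean & $0.866\,\eps p$ & -- & $0.5\,\eps p$\\
Covariance & $1.732\,\eps p^{3/2}$ & -- & $\eps p^{1/2}$\\
\bottomrule
\end{tabular}
\end{table}

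\citet{dehaene}, \citet{helin} and \citet{spokoiny} proved total variation bounds that require the cube of the (effective) dimension to be small relative to $n$. KGB replaced the cube by the square, using a log-Sobolev inequality. \citet{ks} refined that argument. They allow an arbitrary Euclidean norm, they need the Lipschitz condition on the Hessian only at the mode, and their constant is the best one we know of. We work under this weaker smoothness condition. Table~\ref{tab} compares the results.

With four derivatives, \citet{k1,k2} isolated the leading term of the error and proved that the order $d/\sqrt n$ is attained in total variation. The second paper also treats general test functions and gives a covariance error of order $d^2/n$, with unspecified absolute constants. \citet{kk} reach dimensions close to $n$ with higher-order approximations, whose error is $d^{L+1}/n^L$ under $2L+2$ derivatives. \citet{pk} give bounds for skew-symmetric corrections. Those two papers change the approximation, whereas we study the Gaussian itself. The sources of our tools are given in Section~\ref{sec:tech}.

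\subsection{Structure of the paper}
Section~\ref{sec:setup} fixes the setting and Section~\ref{sec:main} states the bounds. Section~\ref{sec:disc} shows that they are optimal and explains their use. Section~\ref{sec:tech} outlines the methods, Section~\ref{sec:further} contains two further bounds, and Section~\ref{sec:concl} lists what remains open. All proofs are in the appendices.

\section{Setup, assumptions and notation}\label{sec:setup}

\subsection{Setup}
Let $\tilde\theta_n$ be drawn from a (generalized) posterior density $\Pi_n$ on $\R^d$ with mode $\map$. Put $J_n(\theta)=-n^{-1}\nabla^2\log\Pi_n(\theta)$ and $J=J_n(\map)$, and let $\lambda$ be the smallest eigenvalue of $J$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix or multilinear form, and $\Phi$ for the standard normal distribution function. The total variation distance is $\TV(P,Q)=\sup_A|P(A)-Q(A)|$, and $W_1,W_2$ are the Euclidean Wasserstein distances.

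\subsection{Assumptions}
\begin{assumption}\label{a1}
There are $\delta,M>0$ such that, on the ball $|\theta-\map|\le\delta$, the function $\log\Pi_n$ is $C^2$ and $\|J_n(\theta)-J\|\le M|\theta-\map|$.
\end{assumption}
\begin{assumption}\label{a2}
$\delta M<\lambda$.
\end{assumption}
\begin{remark}
Assumption 3 of KGB bounds the third derivative of $n^{-1}\log\Pi_n$ by $M$ on the ball, which implies Assumption~\ref{a1}. Assumption~\ref{a2} is their Assumption 5. Their other assumptions serve to bound the tails, which we keep as explicit terms.
\end{remark}

\subsection{Additional notation}
We compare the law $\nu$ of $Y=\sqrt{n\lambda}\,(\tilde\theta_n-\map)$ with the law $\gamma$ of $Z\sim\mathcal N(0,\Sigma)$, where $\Sigma=\lambda J^{-1}$. Thus $\|\Sigma\|=1$. Set
\begin{equation}
p=\Tr\Sigma\in[1,d],\qquad \eps=\frac{M}{\lambda^{3/2}\sqrt n},\qquad r=\delta\sqrt{n\lambda},\qquad b=\eps r=\frac{\delta M}{\lambda}<1 .
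\end{equation}
On $B=\{|y|\le r\}$ the density of $\nu$ is proportional to $e^{-V}$, where $V(y)=\frac12y^T\Sigma^{-1}y+R(y)$ and
\begin{equation}\label{eq:H}
R\in C^2,\qquad R(0)=0,\qquad \nabla R(0)=0,\qquad \|\nabla^2R(y)\|\le\eps|y| .
\end{equation}
In particular $|\nabla R(y)|\le\eps|y|^2/2$. We write $\nu_B$ and $\gamma_B$ for the two laws conditioned on $B$. Any linear change of parameter may be made before applying our results. Whitening gives $\lambda=1$, $\Sigma=I$ and $p=d$.

The function $q(u)=u^2-u^3/2$ increases on $[0,1]$. For $k=0,1,\dots$, let $s_k$ be the largest $u\in[0,b]$ with $q(u)\le\eps^2(p+k)$. Then $s_k\le\eps\sqrt{2(p+k)}$. Our main terms are built from
\begin{equation}
\mu=\frac{\eps p}{2-s_3},\qquad \omega=\frac{\eps\sqrt p}{\sqrt{1-s_3/2}},\qquad \Gamma=1+s_3+s_3s_4+s_3s_4s_5+\dots\le\frac1{1-b},
\end{equation}
and our tail terms are
\begin{equation}
\tau_k=\E\big[|Y|^k\1_{|Y|>r}\big]+\E\big[|Z|^k\1_{|Z|>r}\big],\qquad
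\beta=2\exp\Big(-\tfrac18\big(r-s_0/\eps-1\big)_+^2\Big).
\end{equation}

\section{Main results}\label{sec:main}
Assumptions~\ref{a1} and~\ref{a2} are in force in Theorems~\ref{thm:tv}--\ref{thm:cov}, which hold for every $n$ and $d$.

\subsection{Control over the total variation distance}
\begin{theorem}\label{thm:tv}
We have
\begin{equation}\label{eq:tv1}
\TV(\nu,\gamma)\le\frac{\eps(p+1)}{2\sqrt{2\pi(1-b)}}+\tau_0 .
\end{equation}
Moreover, every Borel set $A$ satisfies
\begin{equation}\label{eq:sets}
\nu_B(A)\le\Phi\big(\Phi^{-1}(\gamma_B(A))+\mu\big)+\eps\sqrt p,
\end{equation}
and consequently
\begin{equation}\label{eq:tv2}
\TV(\nu,\gamma)\le2\Phi(\mu/2)-1+\eps\sqrt p+\tau_0 .
\end{equation}
\end{theorem}
\begin{remark}
The first term in the bound of KGB is at least $\sqrt3\,\eps p/(4\sqrt{1-b})$. This exceeds the first term of \eqref{eq:tv1} for every $p\ge1$, by a factor that tends to about $2.17$. Under our assumptions, \citet[Theorem 2.5]{ks} give $\eps(p+1)/(4\sqrt{(1-b)\gamma(B)})+\tau_0$.
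\end{remark}

\subsection{Control over the 1-Wasserstein distance}
\begin{theorem}\label{thm:w}
We have $|\E Y|\le W_1(\nu,\gamma)\le\mu+2\tau_1$.
\end{theorem}
The corresponding first term of KGB is at least $\sqrt3\,\eps p/(2-2b)\ge\sqrt3\,\mu$.

\subsection{Control over the difference of covariances}
The third discrepancy studied by KGB is $D(\nu,\gamma)=\|\E YY^T-\Sigma\|$. They bound it by a quantity of order $\eps p^{3/2}$ and deduce their covariance bound from it.
\begin{theorem}\label{thm:cov}
We have
\begin{align*}
\|\Cov Y-\Sigma\|&\le\omega+\Gamma\omega^2+3\beta+4\tau_2,\\
D(\nu,\gamma)&\le\omega+\Gamma\omega^2+\mu^2+3\beta+\tau_2 .
\end{align*}
\end{theorem}

\section{Discussion of the bounds}\label{sec:disc}

\subsection{The worst case when $p=o(n)$}
Fix $b\in(0,1)$. Given $\Sigma$ with $\|\Sigma\|=1$ and $\eps>0$, put $r=b/\eps$. Let $\mathcal P$ be the set of laws $\nu\propto e^{-R}\1_B\gamma$ with $R$ satisfying \eqref{eq:H} on $B$. These are the posteriors that satisfy our assumptions and have no mass outside the ball. Let $\mathcal P_3\subset\mathcal P$ consist of those that also satisfy the condition of KGB, namely $\|\nabla^3R\|\le\eps$ on $B$. The symbol $\sim$ means that the ratio tends to one.

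\begin{theorem}\label{thm:sharp}
Along any sequence $(d,\Sigma,\eps)$ with $p\to\infty$ and $\eps^2p\to0$,
\begin{align}
\sup_{\mathcal P}\TV(\nu,\gamma)&\sim2\Phi(\eps p/4)-1, &
\sup_{\mathcal P}W_1(\nu,\gamma)&\sim\sup_{\mathcal P}|\E Y|\sim\frac{\eps p}2,\label{eq:sh1}\\
\sup_{\mathcal P}\|\Cov Y-\Sigma\|&\sim\eps\sqrt p, &
\sup_{\mathcal P}D(\nu,\gamma)&\sim\eps\sqrt p+\frac{\eps^2p^2}4 .\label{eq:sh2}
\end{align}
The relations \eqref{eq:sh1} also hold over $\mathcal P_3$. Over $\mathcal P_3$, the two suprema in \eqref{eq:sh2} are at least $\frac12-o(1)$ and $\frac13-o(1)$ times the stated values, respectively.
\end{theorem}

Taking $\eps p\to0$ and $b$ small shows that the constant $1/(2\sqrt{2\pi})$ in \eqref{eq:tv1} cannot be lowered. To describe the worst posterior for \eqref{eq:sh1}, choose coordinates $y=(y_1,y')$ with $\Sigma e_1=e_1$ and take
\begin{equation}\label{eq:cheb}
R(y)=\frac\eps6\big(y_1^3-3y_1|y'|^2\big).
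\end{equation}
Its third derivative along a unit vector $u$ is $\eps(4u_1^3-3u_1)$, a multiple of the Chebyshev polynomial. The norm of a symmetric form is attained on the diagonal, so $\|\nabla^3R\|=\eps$.

\begin{remark}
For fixed $\Sigma$ and $\eps\to0$, dominated convergence shows that \eqref{eq:cheb} gives
\[
\nu(y_1>0)-\tfrac12=-\E[R(Z)\1_{Z_1>0}]+o(\eps)=\frac{\eps(p-5/3)}{2\sqrt{2\pi}}+o(\eps).
\]
So there is no Hessian for which $p+1$ in \eqref{eq:tv1} can be replaced by less than $p-5/3$.
\end{remark}

\subsection{The worst case when $d$ is proportional to $n$}
We now use whitened coordinates, so that $\gamma=\mathcal N(0,I)$ and $\eps^2d=M^2d/n$. Let $\mathcal C(d,\eps)$ be the set of all log-concave laws on $\R^d$ whose density on $\{|y|<1/\eps\}$ is proportional to $e^{-|y|^2/2-R}$, with $R$ satisfying \eqref{eq:H} there. This is the largest ball that Assumption~\ref{a2} allows. No truncation is imposed.

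\begin{theorem}\label{thm:prop}
Let $d\to\infty$ and $\eps^2d\to\kappa\in(0,\infty)$. All suprema are over $\mathcal C(d,\eps)$.
\begin{enumerate}
\item[(a)] Suppose $\kappa<1/2$. Let $s\in(0,1)$ solve $s^2-s^3/2=\kappa$, and put $j(x)=2\kappa-x+x^2/4$. Then
\begin{align*}
\sup\|\Cov Y-I\|&\longrightarrow\frac s{1-s},\\
\eps^2\sup|\E Y|^2&\longrightarrow\max_{\kappa\le x\le s^2}\Big\{x-\frac{\kappa^2}{j(x)}\Big\},\\
\eps^2\sup W_1(\nu,\gamma)^2&\longrightarrow\max_{\kappa\le x\le s^2}\Big\{x+\kappa-\frac{2\kappa^{3/2}}{\sqrt{j(x)}}\Big\}.
\end{align*}
\item[(b)] If $\kappa\ge1/2$, then $\sup\|\Cov Y-I\|\to\infty$. If $\kappa>1/2$, then also $\sup\nu(|y|\ge1/\eps)\to1$.
\end{enumerate}
\end{theorem}

The value $s/(1-s)$ is the limit of the finite-sample bound in Theorem~\ref{thm:cov}. That bound is therefore asymptotically exact for all $\kappa<1/2$. Beyond $1/2$, the posterior can leave the region in which the local assumptions give any information.

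\subsection{Computability}
The main terms need the same inputs as those of KGB, together with roots of a scalar cubic. The tail terms $\tau_k$ are the ones they estimate. For the Gaussian part, $\mathbb P(|Z|>\sqrt p+u)\le e^{-u^2/2}$ for $u\ge0$. Under their Assumptions 1--6, their Appendix D.5 gives
\[
\E\big[|Y|^k\1_{|Y|>r}\big]\le B_3\,n^{d/2}e^{-n\bar\kappa}(n\lambda)^{k/2}\int|\theta-\map|^k\pi_0(\theta)\,d\theta .
\]
Here $\pi_0$ is the prior, $\bar\kappa$ is their likelihood gap, and $B_3$ is the explicit constant in their Wasserstein theorem. To return to $\tilde\theta_n$, divide the bound of Theorem~\ref{thm:w} by $\sqrt{n\lambda}$ and those of Theorem~\ref{thm:cov} by $n\lambda$.

\begin{example}
KGB (Section 4.2 and Appendix H.1) consider logistic regression with Gaussian design and prior, for $d^{3/2}\le n\le e^{\sqrt d}$. They show that, with high probability, $M$, $1/\lambda$, $1/\delta$ and $1/\bar\kappa$ can be taken bounded and the tails are exponentially small. Theorem~\ref{thm:cov} then gives $\|\Cov Y-\Sigma\|=O(\sqrt{d/n})$ in that entire range.
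\end{example}

\subsection{Credible sets}
Applying \eqref{eq:sets} to the complement of $A$ gives
\[
\nu_B(A)\ge\Phi\big(\Phi^{-1}(\gamma_B(A))-\mu\big)-\eps\sqrt p .
\]
A total variation bound can certify a 95\% credible set only when the bound is below $0.05$. The inequality above can do so for any $\mu$, provided that $\eps\sqrt p$ and the tails are small. It suffices to raise the nominal level by about $\mu$ on the probit scale.

\section{Our proof techniques}\label{sec:tech}
Like KGB, we treat the ball and its complement separately. Inside the ball they integrate $|\nabla R|^2$ against the Gaussian. We integrate against the posterior, whose radial moments can be bounded by the divergence theorem (Lemma~\ref{lem:rad}). This is where the cubic $q$ comes from.

Pinsker's inequality loses a factor $\sqrt{\pi/2}$ on a small Gaussian shift, and we avoid this loss in two ways. For \eqref{eq:tv1} we prove a sharp bound on the mean deviation of a function whose gradient is dominated by a multiple of $e^{c|y|^2}$ (Lemma~\ref{lem:dev}). Its proof uses the localization lemma of \citet{ls} and then splits each needle where the flow changes direction, as in $L^1$ optimal transport \citep{klartag}. For \eqref{eq:sets} we truncate the F\"ollmer drift and apply Pinsker's inequality only to the excess (Lemma~\ref{lem:drift}). This use of the drift builds on \citet{lehec}. The case without excess is essentially the privacy theorem of \citet{gll}.

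For covariances we combine the Brascamp--Lieb and Cram\'er--Rao inequalities. This pairing is standard \citep[see][]{cp}, but the truncation requires a cutoff. The exact Wasserstein bound in Theorem~\ref{thm:prop} uses a dimensional transport inequality in the spirit of \citet{bgg}. The extremal posteriors are axially symmetric, so their analysis takes place in a half-plane.

\section{Further results}\label{sec:further}
Assumptions~\ref{a1} and~\ref{a2} remain in force.

\subsection{General test functions in any dimension}
\begin{theorem}\label{thm:test}
For every $g\in L^2(\gamma_B)$,
\[
\Big|\int g\,d\nu_B-\int g\,d\gamma_B\Big|^2\le\Var_{\gamma_B}(g)\left[\exp\Big(\frac{\eps^2p(p+2)}{2(2-b)(1-b)}\Big)-1\right].
\]
\end{theorem}

\subsection{Covariances under a fourth derivative}
\begin{theorem}\label{thm:four}
Suppose also that $\log\Pi_n$ is $C^4$ with $\|\nabla^4\log\Pi_n\|\le nM_4$ on the ball $|\theta-\map|\le\delta$. Put $\eps_4=M_4/(n\lambda^2)$. Then
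\[
\|\Cov Y-\Sigma\|\le\frac{(\eps^2+\eps_4)p}{2-s_3}+\Gamma\omega^2+3\beta+4\tau_2 .
\]
The order $p/n$ is attained: in the setting of Theorem~\ref{thm:sharp}, the choice $R(y)=-\eps^2|y|^4/24$ has $\eps_4=\eps^2$ and error at least $(\frac16-o(1))\eps^2p$.
\end{theorem}

\section{Conclusions and future work}\label{sec:concl}
Under Assumptions~\ref{a1} and~\ref{a2}, the worst-case errors of the Laplace approximation in high dimension are now known to first order, up to the threshold $M^2d/n=1/2$. We leave two refinements open. In the smaller class $\mathcal P_3$ we have the optimal covariance rate, but we locate its constant only in $[1/2,1]$, and we do not know the analogue of Theorem~\ref{thm:prop}. For a fixed Hessian, we locate the best replacement for $p+1$ in \eqref{eq:tv1} only between $p-5/3$ and $p+1$.

\appendix

\section{Introductory arguments}

\subsection{The distance to the mode}
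Write $\rho=|y|$, $U=\eps\rho$ and $r_*=s_0/\eps$. For $0\le t\le2$, let $\E_t$ denote expectation under $\nu_t\propto e^{-tR}\gamma_B$. We write $\E_B$ for $\E_1$, the expectation under $\nu_B$.

\begin{lemma}\label{lem:rad}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\E_t\rho^{2k}\le(1-tb/2)^{-k}\,p(p+2)\cdots(p+2k-2)$ for all integers $k\ge1$.
\item[(b)] $\E_BU^2\le\omega^2$ and $\E_B[U^2/(1-U)]\le\Gamma\omega^2$.
\item[(c)] $\E_B(\rho^2-r_*^2)_+^2\le16p$ and $\nu_B(\rho>r-1)\le\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi\ge0$ be Lipschitz and nondecreasing on $[0,r]$. The vector field $\phi(\rho)\Sigma y$, multiplied by the density of $\nu_t$, has nonnegative flux out of $B$. By the divergence theorem,
\[
\E_t\big[\phi(\rho)\big(\rho^2+t\,\Sigma y\cdot\nabla R-p\big)\big]\le\E_t\big[\phi'(\rho)\,y^T\Sigma y/\rho\big].
\]
Since $\|\Sigma\|=1$ and $|\nabla R|\le\eps\rho^2/2$, this gives
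\begin{equation}\label{eq:vir}
\E_t\big[\phi(\rho)\big(\rho^2-t\eps\rho^3/2-p\big)\big]\le\E_t[\rho\,\phi'(\rho)] .
\end{equation}
With $\phi=\rho^{2k}$, $k\ge0$, we get $(1-tb/2)\E_t\rho^{2k+2}\le(p+2k)\E_t\rho^{2k}$, which proves (a).

Now let $t=1$. With $\phi=\rho^k$, $k\ge1$, we get $\E_B[U^kq(U)]\le\eps^2(p+k)\E_BU^k$. The function $uq(u)$ is convex on $[0,1]$. Apply Jensen's inequality under the law proportional to $U^{k-1}\nu_B$. It shows that $a=\E_BU^k/\E_BU^{k-1}\in(0,b]$ satisfies $q(a)\le\eps^2(p+k)$. Hence
\[
\E_BU^k\le s_k\E_BU^{k-1}.
\]
Taking $\phi=1$ gives $(1-s_3/2)\E_BU^2\le\E_Bq(U)\le\eps^2p$. This is the first claim of (b). The second follows by summing $\E_BU^k$ over $k\ge2$.

Part (c) is trivial if $s_0=b$. Otherwise $q(s_0)=\eps^2p$. Since $q'(u)\ge u/2$ on $[0,1]$,
\[
\rho^2-\eps\rho^3/2-p\ge\tfrac14(\rho^2-r_*^2)\ge\tfrac14\rho(\rho-r_*)\qquad(r_*\le\rho\le r).
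\]
So \eqref{eq:vir} with $\phi=(\rho^2-r_*^2)_+$ gives $\E_B\phi^2\le8\E_B\rho^2\le16p$. Next put $x=(\rho-r_*)_+$ and $\phi=x^{2k-1}$. Then $\E_B[\rho x^{2k}]\le4(2k-1)\E_B[\rho x^{2k-2}]$. Both $\rho$ and $x^{2k}$ are nondecreasing functions of $\rho$, so
\[
\E_B\rho\;\E_Bx^{2k}\le\E_B[\rho x^{2k}]\le4^k(2k-1)!!\;\E_B\rho .
\]
Thus $\E_B\cosh(ax)\le e^{2a^2}$ for all $a$. Markov's inequality gives $\nu_B(x\ge u)\le2e^{-u^2/8}$ for $u>0$, which completes (c).
\end{proof}

\subsection{Perturbations of a strongly log-concave law}
\begin{lemma}\label{lem:drift}
Let $P$ be a law on a compact convex set $K\subset\R^d$ whose density is $e^{-|y|^2/2}$ times a log-concave function. Let $h\in C^1(K)$ and $Q\propto e^{-h}P$. Then $W_1(P,Q)\le\E_Q|\nabla h|$ and $\KL(Q\|P)\le\frac12\E_Q|\nabla h|^2$. Moreover, for every $L\ge0$ and every Borel set $A$,
\begin{equation}\label{eq:drift}
Q(A)\le\Phi\big(\Phi^{-1}(P(A))+L\big)+\tfrac12\Big(\E_Q(|\nabla h|-L)_+^2\Big)^{1/2}.
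\end{equation}
\end{lemma}
\begin{proof}
By the contraction theorem of \citet{caffarelli}, $P$ is the image of $\mathcal N(0,I)$ under a 1-Lipschitz map $T:\R^d\to K$. The function $f=(dQ/dP)\circ T$ is Lipschitz and lies between two positive constants. Also $|\nabla\log f|\le|\nabla h|\circ T$ almost everywhere.

Let $(X_t)_{t\le1}$ be a standard Brownian motion under $\mathbb P$, with filtration $\mathcal F_t$, and put $\mathbb Q=f(X_1)\mathbb P$. Then $T(X_1)$ has law $P$ under $\mathbb P$ and law $Q$ under $\mathbb Q$. Write $\mathcal E(u)=\exp(\int_0^1u_t\cdot dX_t-\frac12\int_0^1|u_t|^2dt)$. It\^o's formula for the martingale $\E_{\mathbb P}[f(X_1)\mid\mathcal F_t]$ gives $f(X_1)=\mathcal E(u)$, with the bounded drift
\[
u_t=\frac{\E_{\mathbb P}[\nabla f(X_1)\mid\mathcal F_t]}{\E_{\mathbb P}[f(X_1)\mid\mathcal F_t]}=\E_{\mathbb Q}[\nabla\log f(X_1)\mid\mathcal F_t].
\]
By Jensen's inequality, for convex nondecreasing $\psi$,
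\begin{equation}\label{eq:jen}
\E_{\mathbb Q}\psi(|u_t|)\le\E_Q\psi(|\nabla h|).
\end{equation}
By Girsanov's theorem, $T(X_1-\int_0^1u_t\,dt)$ has law $P$ under $\mathbb Q$. Its distance from $T(X_1)$ is at most $\int_0^1|u_t|dt$. With \eqref{eq:jen} this proves the bound on $W_1$.

Let $v_t$ be the projection of $u_t$ onto the ball of radius $L$, and put $\mathbb Q'=\mathcal E(v)\mathbb P$. Girsanov's theorem and \eqref{eq:jen} give
\begin{equation}\label{eq:kl}
\KL(\mathbb Q\|\mathbb Q')=\tfrac12\E_{\mathbb Q}\int_0^1(|u_t|-L)_+^2dt\le\tfrac12\E_Q(|\nabla h|-L)_+^2 .
\end{equation}
The case $L=0$ proves the bound on $\KL(Q\|P)$.

Now adjoin to $X$ an independent Brownian coordinate, and to $v_t$ the coordinate $(L^2-|v_t|^2)^{1/2}$. The enlarged drift has constant norm $L$. By L\'evy's characterization, its stochastic exponential is $e^{L\xi-L^2/2}$ with $\xi$ standard normal. The conditional expectation of this exponential given $X$ is $\mathcal E(v)$. For $G=\{T(X_1)\in A\}$, the Neyman--Pearson lemma therefore gives
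\[
\mathbb Q'(G)=\E\big[\1_Ge^{L\xi-L^2/2}\big]\le\Phi\big(\Phi^{-1}(P(A))+L\big).
\]
Pinsker's inequality and \eqref{eq:kl} bound $\mathbb Q(G)-\mathbb Q'(G)$ by the last term of \eqref{eq:drift}.
\end{proof}

We will use \eqref{eq:drift} together with
\begin{equation}\label{eq:phi}
\sup_x\{\Phi(x+L)-\Phi(x)\}=2\Phi(L/2)-1\le L/\sqrt{2\pi}.
\end{equation}

\subsection{A sharp bound on the mean deviation}
\begin{lemma}\label{lem:dev}
Let $P\propto e^{-\Psi}\1_B$, where $\Psi\in C^2(B)$ and $\nabla^2\Psi\succeq\sigma^{-2}I$. Let $h\in C^1(B)$ satisfy $|\nabla h|\le g$, where $g(y)=Ce^{c|y|^2}$ and $C,c>0$. Then
\[
\E_P(h-\E_Ph)_+\le\frac\sigma{\sqrt{2\pi}}\,\E_Pg .
\]
\end{lemma}
\begin{proof}
Put $c_0=\sigma/\sqrt{2\pi}$. We first prove a one-dimensional statement. Let $P$ be a law on a compact interval whose density is $e^{-x^2/2\sigma^2}$ times a log-concave function. Let $h$ be $C^1$ with $|h'|\le g$, where $g$ is a positive mixture of the functions $e^{ax}$, $a\ne0$. Put $A=\{h>\E_Ph\}$ and $w(x)=\int_x^\infty(\1_A-P(A))\,dP$. Then
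\[
\E_P(h-\E_Ph)_+=\Cov_P(\1_A,h)=\int h'w\,dx\le\int g|w|\,dx .
\]
The function $w$ is continuous and vanishes at both ends of the interval. Let $I$ be a component of $\{w\ne0\}$, and let $P_I$ be $P$ conditioned on $I$. Since $w$ vanishes at both ends of $I$, we have $P_I(A)=P(A)$. Since $w$ has one sign on $I$, integration by parts gives
\[
\int_Ie^{ax}|w|\,dx=\frac{P(I)}{|a|}\big|\Cov_{P_I}(\1_A,e^{ax})\big|=\frac{|P_I^a(A)-P_I(A)|}{|a|}\int_Ie^{ax}dP,
\]
where $P_I^a\propto e^{ax}P_I$. Rescale by $\sigma$, and apply \eqref{eq:drift} and \eqref{eq:phi} with $L=\sigma|a|$. This gives $\TV(P_I^a,P_I)\le c_0|a|$. Summing over $I$ and mixing over $a$, we obtain $\int g|w|\,dx\le c_0\E_Pg$. This proves the one-dimensional statement.

The localization lemma of \citet{ls} says the following. If $f_1,f_2$ are lower semicontinuous and integrable on $\R^d$ with positive integrals, then there are points $u,v$ and an affine function $\ell\ge0$ on $[0,1]$ such that $\int_0^1\ell(x)^{d-1}f_i((1-x)u+xv)\,dx>0$ for $i=1,2$.

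Suppose the lemma fails. After adding a suitable constant to $h$, we have $\E_Ph<0$ and $\E_Ph_+>c_0\E_Pg$. Take $f_1=-he^{-\Psi}$ and $f_2=(h_+-c_0g)e^{-\Psi}$ in the interior of $B$. Extend them by $\min(f_i,0)$ on the boundary and by zero outside, which makes them lower semicontinuous. They are nowhere both positive, so $u\ne v$. We obtain a law $P'\propto\ell^{d-1}e^{-\Psi}$ on a segment in $B$ with $\E_{P'}h<0$ and $\E_{P'}h_+>c_0\E_{P'}g$. Hence $\E_{P'}(h-\E_{P'}h)_+>c_0\E_{P'}g$.

In the arclength parameter, $P'$ is of the type considered above. The restriction of $g$ is a positive mixture of exponentials, because $e^{cx^2}=\E e^{\sqrt{2c}\,\xi x}$ for standard normal $\xi$. This contradicts the one-dimensional statement.
\end{proof}

\subsection{Removing the truncation}
Couple $\nu$ with $\nu_B$ by resampling only when $Y\notin B$, and do the same for $\gamma$. This gives
\begin{equation}\label{eq:tr1}
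\TV(\nu,\gamma)\le\TV(\nu_B,\gamma_B)+\tau_0,\qquad W_1(\nu,\gamma)\le W_1(\nu_B,\gamma_B)+2\tau_1 .
\end{equation}
For a unit vector $v$, write $Y_v=v\cdot Y$. Then
\begin{equation}\label{eq:tr2}
|\E Y_v^2-\E_BY_v^2|\le\tau_2,\qquad-\tau_2\le\Var Y_v-\Var_BY_v\le4\tau_2 .
\end{equation}
The first difference equals $\E[Y_v^2\1_{B^c}]-\nu(B^c)\E_BY_v^2$, and both terms lie in $[0,\tau_2]$. The second claim follows from $\nu(B)\Var_BY_v\le\Var Y_v\le\E(Y_v-\E_BY_v)^2$, since $\E_BY_v^2\le r^2$.

\section{Proofs of Theorems \ref{thm:tv}--\ref{thm:cov}, \ref{thm:test} and \ref{thm:four}}
Since $\Sigma^{-1}\succeq I$, Lemma~\ref{lem:drift} applies with $P=\gamma_B$.

\subsection{Proof of Theorem \ref{thm:tv}}
Let $0\le t\le1$ and $S=(1-tb/2)\rho^2$. By Lemma~\ref{lem:rad}(a), the moments of $S$ are at most those of a $\chi^2_p$ variable. Hence $\E_te^{S/(p+2)}\le(1+2/p)^{p/2}$. The inequality $x\le e^{x-1}$ gives
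\[
|\nabla R|\le\frac{\eps S}{2-tb}\le g_t:=\frac{\eps(p+2)}{2-tb}\,e^{S/(p+2)-1}.
\]
Concavity of the logarithm gives $\frac12\int_p^{p+2}\log x\,dx\le\log(p+1)$, which is the inequality $(p+2)(1+2/p)^{p/2}/e\le p+1$. Therefore $\E_tg_t\le\eps(p+1)/(2-tb)$.

The potential of $\nu_t$ has Hessian at least $(1-tb)I$. By Lemma~\ref{lem:dev} and $1-x/2\ge\sqrt{1-x}$, every Borel set $A$ satisfies
\[
\Big|\frac d{dt}\nu_t(A)\Big|=|\Cov_{\nu_t}(\1_A,R)|\le\E_t(R-\E_tR)_+\le\frac{\eps(p+1)}{2\sqrt{2\pi}\,(1-tb)} .
\]
By Cauchy--Schwarz, $\int_0^1(1-tb)^{-1}dt\le(1-b)^{-1/2}$. Integrating in $t$ and using \eqref{eq:tr1} proves \eqref{eq:tv1}.

Next, $q(s_0)\le\eps^2p$ and $s_0\le s_3$ imply $\eps r_*^2/2\le\mu$. So $(|\nabla R|-\mu)_+\le\frac\eps2(\rho^2-r_*^2)_+$. Now \eqref{eq:drift} with $L=\mu$ and Lemma~\ref{lem:rad}(c) give \eqref{eq:sets}. Finally, \eqref{eq:tv2} follows from \eqref{eq:phi} and \eqref{eq:tr1}.\qed

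\subsection{Proof of Theorem \ref{thm:w}}
By Lemmas~\ref{lem:drift} and~\ref{lem:rad}(b), and because $\gamma_B$ is centered,
\begin{equation}\label{eq:wB}
|\E_BY|\le W_1(\nu_B,\gamma_B)\le\E_B|\nabla R|\le\frac{\omega^2}{2\eps}=\mu .
\end{equation}
Now apply \eqref{eq:tr1}.\qed

\subsection{Proofs of Theorems \ref{thm:cov} and \ref{thm:four}}
Write $H=\nabla^2R(Y)$, so that $\|H\|\le U$. We claim that
\begin{equation}\label{eq:sand}
-3\beta I\preceq\Cov_BY-\Sigma+\Sigma\,\E_B[H]\,\Sigma\preceq\Gamma\omega^2I .
\end{equation}

The inequality of \citet{bl} states that $\Var_Bf\le\E_B[\nabla f^T(\nabla^2V)^{-1}\nabla f]$. For its validity on convex domains, see \citet{km}. It gives $\Cov_BY\preceq\E_B(\Sigma^{-1}+H)^{-1}$. The matrix $K=\Sigma^{1/2}H\Sigma^{1/2}$ has norm at most $U<1$. Hence $(I+K)^{-1}\preceq I-K+\frac{U^2}{1-U}I$, and
\[
(\Sigma^{-1}+H)^{-1}\preceq\Sigma-\Sigma H\Sigma+\frac{U^2}{1-U}I .
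\]
Lemma~\ref{lem:rad}(b) now gives the upper bound in \eqref{eq:sand}.

For the lower bound, fix a unit vector $v$ and put
\[
w=\Sigma v,\qquad \chi=\min(1,r-\rho),\qquad \Xi=\chi\,\partial_wV-\partial_w\chi .
\]
Since $\chi$ vanishes on the boundary of $B$, integration by parts gives
\begin{equation}\label{eq:score}
\E_B\Xi=0,\qquad\E_B[\Xi Y_v]=v^T\Sigma v\;\E_B\chi,\qquad\E_B\Xi^2=\E_B\big[\chi^2\partial_w^2V+(\partial_w\chi)^2\big].
\end{equation}
Here $\partial_w^2V=v^T\Sigma v+w^THw$. Therefore
\begin{align*}
\Var_BY_v&\ge2\E_B[\Xi Y_v]-\E_B\Xi^2\\
&=v^T\Sigma v-w^T\E_B[H]w-\E_B\big[(1-\chi)^2v^T\Sigma v-(1-\chi^2)w^THw+(\partial_w\chi)^2\big].
\end{align*}
Each of the three terms in the last bracket is at most $\1_{\rho>r-1}$ in absolute value, almost everywhere. Lemma~\ref{lem:rad}(c) completes the proof of \eqref{eq:sand}.

Since $\|\E_BH\|\le\E_BU\le\omega$, Theorem~\ref{thm:cov} follows from \eqref{eq:sand}, \eqref{eq:wB} and \eqref{eq:tr2}.

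Under the hypothesis of Theorem~\ref{thm:four}, Taylor's theorem gives $\|\nabla^2R(y)-\nabla^3R(0)[y]\|\le\eps_4|y|^2/2$. Also $\|\nabla^3R(0)\|\le\eps$ by \eqref{eq:H}. Thus
\[
\|\E_BH\|\le\eps|\E_BY|+\tfrac12\eps_4\E_B\rho^2\le\frac{(\eps^2+\eps_4)p}{2-s_3},
\]
and the upper bound of Theorem~\ref{thm:four} follows in the same way. Its last assertion is proved at the end of Appendix~\ref{app:sharp}.\qed

\subsection{Proof of Theorem \ref{thm:test}}
Put $\Lambda(t)=t^{-1}\log\int e^{-tR}d\gamma_B$. By Lemmas~\ref{lem:drift} and~\ref{lem:rad}(a), for $1\le t\le2$,
\[
\Lambda'(t)=t^{-2}\KL(\nu_t\|\gamma_B)\le\tfrac12\E_t|\nabla R|^2\le\frac{\eps^2p(p+2)}{8(1-tb/2)^2}.
\]
Hence $f=d\nu_B/d\gamma_B$ satisfies
\[
\log\int f^2d\gamma_B=2\Lambda(2)-2\Lambda(1)\le\frac{\eps^2p(p+2)}{2(2-b)(1-b)} .
\]
The difference of the two integrals of $g$ is $\Cov_{\gamma_B}(f,g)$, so Cauchy--Schwarz finishes the proof.\qed

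\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:prop}}

\subsection{Axially symmetric perturbations}
Let $F$ be a function of $\zeta=(\zeta_1,\zeta_2)\in\R\times[0,\infty)$. We call $F$ a \emph{profile} if, for every $d\ge2$, the function $z\mapsto F(z_1,|z'|)$ satisfies \eqref{eq:H} on $\R^d$ with $\eps=1$. Off the axis, the eigenvalues of its Hessian are those of the planar Hessian $\nabla^2F$, together with $\partial_2F/\zeta_2$. The next lemma shows that the gradient and the Hessian of a profile can both be nearly extremal at the same point.

\begin{lemma}\label{lem:prof}
Let $0\le\psi_0<\pi/6$, $e=(\sin\psi_0,\cos\psi_0)$ and $e^\perp=(\cos\psi_0,-\sin\psi_0)$. Let $\zeta^0$ be a positive multiple of $e$. Suppose $g\in\R^2$ satisfies $|g|<|\zeta^0|^2/2$, $g\cdot e\ge0$ and $g\cdot e^\perp>0$. Let $0\le a<|\zeta^0|$. Then there is a profile $F$ with $\nabla F(\zeta^0)=-g$ and $\nabla^2F(\zeta^0)=-aI$.
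\end{lemma}
\begin{proof}
Write $g=\frac\vartheta2|\zeta^0|^2(e\sin\alpha+e^\perp\cos\alpha)$, where $0<\vartheta<1$ and $0\le\alpha<\pi/2$. Use polar coordinates $\zeta=l(\sin\psi,\cos\psi)$. In the polar frame, the function $G=l^3h(\psi)/6$ has
\begin{equation}\label{eq:polar}
\nabla G=\frac{l^2}2\begin{pmatrix}h\\h'/3\end{pmatrix},\qquad
\nabla^2G=l\begin{pmatrix}h&h'/3\\h'/3&h/2+h''/6\end{pmatrix}.
\end{equation}
Let $h(\psi)=\sin(3(\psi-\psi_0)+\alpha)$ on the interval where the argument lies in $[-\pi/2,\pi/2]$. Extend $h$ continuously by the constants $\pm1$, so that $h'$ is Lipschitz. The interval lies in $(-\pi/3,\pi/3)$ and has $\psi_0$ in its interior. On the interval, the $2\times2$ matrix in \eqref{eq:polar} is a reflection. Outside it, the matrix is $\pm\operatorname{diag}(1,1/2)$.

Replace $h$ by its convolution with a narrow, smooth, even probability kernel. The matrix is linear in $h$ with constant coefficients, so its norm stays at most one. We still have $h=\pm1$ for $|\psi|\ge\pi/3$. Near $\psi_0$, the sine has only been multiplied by a constant $c$, and $c\in(\vartheta,1]$ if the kernel is narrow enough. For $|\psi|\le\pi/3$ we have $|\partial_2G|/\zeta_2\le(l^2/2)/(l/2)=l$. For $|\psi|\ge\pi/3$ we have $G=\pm l^3/6$, and this ratio is $l/2$. So $G$ is a profile; it is $C^2$ at the origin by homogeneity. The profile $F_0=-(\vartheta/c)G$ has gradient $-g$ at $\zeta^0$, and it satisfies the Hessian bound with the factor $\vartheta/c<1$.

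It remains to adjust the Hessian. Let $\varphi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. With $x=\zeta-\zeta^0$ and $A=-aI-\nabla^2F_0(\zeta^0)$, put
\[
F(\zeta)=F_0(\zeta)+\tfrac12\,\varphi\big(N^{-1}\log|x|\big)\,x^TAx .
\]
The added term is supported in $|x|\le e^{-N}$. There, uniformly as $N\to\infty$,
\[
\nabla F=\nabla F_0+o(1),\qquad\nabla^2F=(1-\varphi)\nabla^2F_0(\zeta^0)-\varphi\,aI+o(1).
\]
The numbers $a$, $\|\nabla^2F_0(\zeta^0)\|$ and $|\partial_2F_0(\zeta^0)|/\zeta^0_2$ are all strictly less than $|\zeta^0|$. So $F$ is the required profile for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}
Here $\eps\to0$, $s_3\to0$ and $\sqrt p=o(r)$. Hence $\beta$ and $\tau_0,\tau_1,\tau_2$ are $O(e^{-c/\eps^2})$ for some $c>0$. Put $m=\eps p/2$. Then $\mu\sim m$, $\omega\sim\eps\sqrt p$ and $\eps\sqrt p=o(\min(1,m))$. The upper bounds follow from \eqref{eq:tv2} and Theorems~\ref{thm:w} and~\ref{thm:cov}. For the lower bounds, choose coordinates with $\Sigma e_1=e_1$.

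\paragraph{Means and covariances.}
For a fixed profile $F$, put $R(y)=\eps p^{3/2}F(\zeta)$ with $\zeta=(y_1,|y'|)/\sqrt p$. This defines a law $\nu\in\mathcal P$. Under $\gamma_B$ we have $\zeta\to(0,1)$ in probability, because $\Var|Z|^2\le2p$. The same holds under $\nu$, by \eqref{eq:wB} and $\mu=o(\sqrt p)$. Moreover $\E|\zeta|^4$ is bounded, by Lemma~\ref{lem:rad}(a). So $\E\partial_1F(\zeta)$ and $\E\partial_1^2F(\zeta)$ converge to the values at $(0,1)$.

The first identity in \eqref{eq:score}, with $v=e_1$, gives $|\E(Y_1+\partial_1R)|\le(2r+1)\beta$. Together with \eqref{eq:sand}, this yields
\begin{equation}\label{eq:lim}
\frac{\E Y_1}{\eps p}\to-\partial_1F(0,1),\qquad\frac{\Var Y_1-1}{\eps\sqrt p}\to-\partial_1^2F(0,1).
\end{equation}
For any $a\in(0,1)$, Lemma~\ref{lem:prof} with $\psi_0=0$ provides a profile for which these limits are $a/2$ and $a$. Letting $a\uparrow1$ proves all the lower bounds over $\mathcal P$ except the one for total variation.

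Two profiles give members of $\mathcal P_3$. For $F=(\zeta_1^3-3\zeta_1\zeta_2^2)/6$, which corresponds to \eqref{eq:cheb}, the limits in \eqref{eq:lim} are $1/2$ and $0$. For $c>0$ and
\[
F=-\tfrac16\big[(c^2+|\zeta|^2)^{3/2}-c^3-\tfrac32c|\zeta|^2\big],
\]
the third derivative along any unit vector has the form $-(3u-u^3)/2$ with $|u|\le1$, so its norm is at most one. The limits in \eqref{eq:lim} are now $0$ and $(\sqrt{1+c^2}-c)/2$, and the latter tends to $1/2$ as $c\downarrow0$. These examples prove the claims about $\mathcal P_3$ for the mean, $W_1$ and the covariance. For $D$, use $\max(x/2,y)\ge(x+y)/3$.

\paragraph{Total variation.}
Take $R$ from \eqref{eq:cheb}. Then $-R(Z)/m=Z_1|Z'|^2/p-Z_1^3/(3p)$ converges in law to a standard normal $\xi$. Put $C=\E[\1_B(Z)e^{-R(Z)}]$ and $f=\1_Be^{-R}/C$. Then
\[
\TV(\nu,\gamma)=\E(1-f(Z))_+=\tfrac12\E|f(Z)-1| .
\]
By passing to subsequences, it suffices to treat three cases.

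If $m\to m_0\in(0,\infty)$, Fatou's lemma gives $\liminf C\ge e^{m_0^2/2}$. Hence
\[
\liminf\TV(\nu,\gamma)\ge\E\big(1-e^{m_0\xi-m_0^2/2}\big)_+=2\Phi(m_0/2)-1 .
\]
If $m\to\infty$, apply this argument to $(m_0/m)R$, which also defines a member of $\mathcal P_3$, and let $m_0\to\infty$.

If $m\to0$, we may assume that $m^{-1}\log C\to c\in[-\infty,\infty]$. Then $|f(Z)-1|/m$ converges in law, in $[0,\infty]$, to $|\xi-c|$. By Fatou's lemma, $\liminf\TV(\nu,\gamma)/m\ge\frac12\E|\xi|=1/\sqrt{2\pi}$. This matches $2\Phi(m/2)-1\sim m/\sqrt{2\pi}$.\qed

\medskip
For the last assertion of Theorem~\ref{thm:four}, note that $R=-\eps^2|y|^4/24$ satisfies \eqref{eq:H} on $B$, and that $-\partial_1^2R\ge\eps^2|y|^2/6$. As above, $\E|Y|^2\sim p$. The claim follows from the lower bound in \eqref{eq:sand}.

\subsection{Proof of Theorem \ref{thm:prop}}
Let $\kappa<1/2$. Fix $s<b_1<b<1$ and put $r=b/\eps$. Then $s_k\to s$ for each $k$.

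\paragraph{Tails.}
Let $\nu\in\mathcal C(d,\eps)$. Given the direction $Y/|Y|$, the radius has a log-concave density $f$. At $\rho_1=b_1/\eps$, for some $c>0$ and all large $d$,
\[
(\log f)'(\rho_1)\le\frac d{\rho_1}-\rho_1+\frac{\eps\rho_1^2}2=\frac{\eps^2d-q(b_1)}{\eps b_1}\le-\frac c\eps .
\]
So $f(\rho+u)\le e^{-cu/\eps}f(\rho)$ for $\rho\ge\rho_1$ and $u\ge0$. Integrating gives $\nu(|y|>\rho_1+u)\le e^{-cu/\eps}$. This applies to $\gamma$ too. Thus $\tau_0,\tau_1,\tau_2$, like $\beta$, are exponentially small in $d$, uniformly over the class.

\paragraph{Upper bounds.}
We have $\omega\to s$, and $\Gamma\to1/(1-s)$ by dominated convergence. So Theorem~\ref{thm:cov} gives the upper bound $s/(1-s)$ for the covariance.

For the other two bounds, take any sequence of laws in the class. Pass to a subsequence along which $\E_BU^2\to x$; then $x\in[0,s^2]$ by Lemma~\ref{lem:rad}(b). The Brascamp--Lieb inequality gives $\Var_BU^2\le4\eps^2/(1-b)$, so $\E_BU^4\to x^2$.

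Let $\tilde\nu\propto\chi^2\nu_B$, with $\chi$ as in \eqref{eq:score}. This law is supported on $B$ and is within $\beta$ of $\nu_B$ in total variation. It therefore suffices to bound its mean and its distance from $\gamma$. Let $m_2=\int|y|^2d\tilde\nu$, so that $\eps^2m_2\to x$, and let $\mathcal J=\int|\nabla\log\tilde\nu|^2d\tilde\nu<\infty$. Integration by parts shows that the Fisher information of $\tilde\nu$ relative to $\mathcal N(0,a^2I)$ is $\mathcal J-2d/a^2+m_2/a^4$. For $a=1$ it also equals $\E_B|\chi\nabla R-2\nabla\chi|^2/\E_B\chi^2$. Since $\eps|\nabla R|\le U^2/2$, we obtain
\begin{equation}\label{eq:J}
\limsup\eps^2\mathcal J\le2\kappa-x+x^2/4=j(x).
\end{equation}
The Cram\'er--Rao inequality $\Tr\Cov(\tilde\nu)\ge d^2/\mathcal J$ now gives $\limsup\eps^2|\E Y|^2\le x-\kappa^2/j(x)$.

Let $\mathcal K$ be the largest value of $\E[\tilde Y\cdot Z]$ over couplings of $\tilde Y\sim\tilde\nu$ and $Z\sim\gamma$. The Talagrand and log-Sobolev inequalities for $\mathcal N(0,a^2I)$ bound the squared $W_2$ distance by $a^4$ times the relative Fisher information. That is,
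\[
m_2+a^2d-2a\mathcal K\le a^4\mathcal J-2a^2d+m_2 .
\]
The choice $a^2=d/\mathcal J$ gives $\mathcal K\ge d^{3/2}\mathcal J^{-1/2}$. Since $W_1(\tilde\nu,\gamma)^2\le W_2(\tilde\nu,\gamma)^2=m_2+d-2\mathcal K$, \eqref{eq:J} yields
\[
\limsup\eps^2W_1(\nu,\gamma)^2\le x+\kappa-2\kappa^{3/2}/\sqrt{j(x)} .
\]
On $[0,\kappa]$ we have $j\ge\kappa$ and $-1\le j'\le0$. So both bounds are nondecreasing there, and it suffices to maximize them over $[\kappa,s^2]$.

\paragraph{Lower bounds.}
Fix $x\in(\kappa,s^2)$. Since $q(\sqrt x)<\kappa<x$, we have
\[
xj(x)-\kappa^2=x^3/4-(x-\kappa)^2>0 .
\]
Choose $t,\varrho>0$ with $t^2+\varrho^2=x$ and $\varrho^2>\kappa^2/j(x)$. Put $\zeta^0=(t,\varrho)$ and $g=(t,\varrho-\kappa/\varrho)$. Then
\[
|g|^2=x-2\kappa+\kappa^2/\varrho^2<x^2/4 .
\]
In particular $t<x/2$. In the notation of Lemma~\ref{lem:prof}, this gives $\sin\psi_0=t/\sqrt x<1/2$. Also $g\cdot e=(x-\kappa)/\sqrt x>0$ and $g\cdot e^\perp=(\kappa/\varrho)\sin\psi_0>0$. Fix $0\le a<\sqrt x$, and let $F$ be the profile that the lemma provides.

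Put $\zeta=\eps(y_1,|y'|)$ and $R(y)=\eps^{-2}F(\zeta)$. Let $\nu$ have density proportional to $e^{-|y|^2/2-R}\1_{|y|<1/\eps}$. It is log-concave, so $\nu\in\mathcal C(d,\eps)$. Under $\nu$, the density of $\zeta$ on the open unit half-disc is proportional to
\[
\exp\Big(-\eps^{-2}\big[\tfrac12|\zeta|^2+F(\zeta)-\eps^2(d-2)\log\zeta_2\big]\Big).
\]
The bracket is convex. It converges locally uniformly to a strictly convex function whose gradient at $\zeta^0$ is $\zeta^0-g-(0,\kappa/\varrho)=0$. On any small circle around $\zeta^0$, the bracket therefore eventually exceeds its central value by a fixed amount. By convexity the same holds outside the circle. Hence $\zeta\to\zeta^0$ in probability.

It follows that $\eps\E Y_1\to t$, so $\liminf\eps^2|\E Y|^2\ge x-\varrho^2$. Under $\gamma$ we have $\zeta\to(0,\sqrt\kappa)$ in $L^1$, and the map $y\mapsto(y_1,|y'|)$ is 1-Lipschitz. Therefore
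\[
\liminf\eps^2W_1(\nu,\gamma)^2\ge t^2+(\varrho-\sqrt\kappa)^2=x+\kappa-2\varrho\sqrt\kappa .
\]
Letting $\varrho^2\downarrow\kappa^2/j(x)$ and maximizing over $x$ matches both upper bounds.

For the covariance, $\partial_1^2V=1+\partial_1^2F(\zeta)$ is bounded and tends to $1-a$ in probability. By \eqref{eq:score} with $v=e_1$ and Cauchy--Schwarz,
\[
\Var_BY_1\ge\frac{(\E_B\chi)^2}{\E_B[\chi^2\partial_1^2V+(\partial_1\chi)^2]}\longrightarrow\frac1{1-a}.
\]
Use \eqref{eq:tr2}, and let $a\uparrow\sqrt x$ and $x\uparrow s^2$. This proves (a).

\paragraph{The threshold.}
If $\eps'\le\eps$, then $\mathcal C(d,\eps')\subset\mathcal C(d,\eps)$. So for $\kappa\ge1/2$, part (a) shows that the lower limit of the worst covariance error is at least $s/(1-s)$ for every $s<1$. It is therefore infinite.

Finally let $\kappa>1/2$. Take $V(y)=\eps^{-2}v(\eps|y|)$, where $v(0)=0$, $v'(u)=u-u^2/2$ on $[0,1]$ and $v'=1/2$ on $[1,\infty)$. This defines a member of $\mathcal C(d,\eps)$. The density of $U=\eps|Y|$ is proportional to $\exp(-\eps^{-2}[v(u)-\eps^2(d-1)\log u])$. The bracket is convex, and its limit has the unique minimizer $2\kappa$. Outside any neighborhood of that point, convexity makes the bracket grow at least linearly. As before, $U\to2\kappa>1$ in probability, which proves (b).\qed

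\end{document}
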